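\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{questions}[theorem]{Questions}
\DeclareMathOperator{\cp}{cp}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\Ult}{Ult}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bF}{\mathbb F}
\newcommand{\cO}{\mathcal O}

\title{Weak Indestructibility without Closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

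\begin{abstract}
We remove the closure requirement from weak indestructibility for strong cardinals. Any strong cardinal $\kappa$ can be made indestructible by every forcing that leaves $V_{\kappa+2}$ unchanged. If $\kappa$ is also Woodin, the same preparation makes it indestructible by every forcing that adds no subset of $\kappa$, and so by every $\le\kappa$-distributive forcing. A Woodin cardinal cannot be avoided: if the $\kappa+2$-strength of $\kappa$ survives all $\le\kappa$-distributive forcing, then there is an inner model with a Woodin cardinal. The preparation is an abstract form of Radin forcing, and the lower bound is a covering argument for the core model.
\end{abstract}

\tableofcontents

\section{Introduction}

The extenders witnessing that $\kappa$ is strong measure only subsets of $\kappa$. A forcing that adds no such subsets leaves their measures intact, but it may add larger sets that none of their ultrapowers contain. The natural goal of an indestructibility theorem for strong cardinals is to protect $\kappa$ against all of these forcings at once.

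The known theorems, which descend from Laver's preparation \cite{Laver}, ask for some closure as well.
\begin{itemize}
\item Gitik and Shelah \cite{GS} handle $\kappa^+$-weakly closed forcing with the Prikry property. Hamkins \cite{Lottery} handles $\le\kappa$-strategically closed forcing.
\item Apter and Sargsyan \cite{AS} handle forcing that is both $\le\kappa$-distributive and $<\kappa$-strategically closed. They show that universal indestructibility of this kind, with a strong cardinal, is equiconsistent with a hyperstrong cardinal.
\item Holland \cite{Holland} defines weak indestructibility by $\le\kappa$-distributivity, and proves the next theorem for the same class of posets as \cite{AS}.
\end{itemize}

\begin{theorem}[Holland]\label{holland}
A proper class of strong cardinals reflecting strongs is equiconsistent with a proper class of strong cardinals together with the following statement: every $\kappa+2$-strong cardinal $\kappa$ remains so after any $\le\kappa$-distributive, $<\kappa$-strategically closed forcing.
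\end{theorem}

All of these hypotheses are weaker than a Woodin cardinal. Closure enters the proofs because the posets have to be iterated below $\kappa$, and distributivity alone does not survive limit stages. For tall cardinals no closure is needed \cite{Tall}. We determine what happens for strong cardinals. The answer depends on whether the forcing may add subsets of $2^\kappa$.

\begin{theorem}\label{mainA}
If $\kappa$ is strong, then there is a forcing extension in which $\kappa$ is strong and remains strong after every set forcing that leaves $V_{\kappa+2}$ unchanged. Hence a cardinal with this property is equiconsistent with a strong cardinal.
\end{theorem}

\begin{theorem}\label{mainB}
If $\kappa$ is strong and Woodin, then there is a forcing extension in which $\kappa$ is strong and remains strong after every set forcing that leaves $V_{\kappa+1}$ unchanged.
\end{theorem}

The forcings in these theorems need not be distributive at all. They may destroy stationary sets, add $\omega$-sequences, or collapse successors of singular cardinals. No assumption on cardinal arithmetic is made.

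\begin{theorem}\label{mainC}
Let $\gamma<\kappa$. Suppose $\kappa$ is $\kappa+2$-strong in every extension by a $<\gamma$-closed, $\le\kappa$-distributive forcing. Then there is an inner model with a Woodin cardinal.
\end{theorem}

So the strategic closure in Theorem \ref{holland} and in \cite{AS} cannot be deleted, or replaced by a fixed smaller amount of closure, without a jump in consistency strength. Theorems \ref{mainB} and \ref{mainC} fall short of an equiconsistency, since a strong Woodin cardinal is more than one Woodin cardinal.

The preparation draws on Radin forcing, repeat points and Woodin's guiding generics; see \cite{Gitik,Cummings}. The lower bound develops the failure of mutual stationarity in $L$ found by Foreman and Magidor \cite{FM}.

The closest earlier work known to me is that of Ben-Neria, Goldberg and Kaplan \cite{BGK}, which I cite from memory. From a supercompact cardinal they obtain the $\Sigma_2$-Potentialist Principle. They use strong compactness to give the Prikry property to posets without closure, and mutual stationarity for a lower bound. Both ideas have counterparts here. I recall their lower bound as being stated for a Woodin cardinal, but have not been able to check its formulation. By Theorem \ref{mainA} and Result \ref{limits}(2), such a bound cannot apply to the principle without parameters. The end of Section \ref{core} explains why the covering argument does not reach that case.

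\subsection{Background}

An embedding $j:V\to M$ is \emph{$\lambda$-strong} if $j(\cp(j))>\lambda$ and $V_\lambda\subseteq M$. It is \emph{$\lambda$-strong for $A$} if also $j(A)\cap\lambda=A\cap\lambda$. The same terms apply to its critical point. We use two equivalent descriptions of a Woodin cardinal $\delta$ \cite{Kanamori}.
\begin{itemize}
\item For each $f:\delta\to\delta$ there are $\mu<\delta$ closed under $f$ and $i:V\to N$ with $\cp(i)=\mu$ and $V_{i(f)(\mu)}\subseteq N$.
\item For each $A\subseteq\delta$, some $\nu<\delta$ is $\lambda$-strong for $A$ for all $\lambda<\delta$.
\end{itemize}

\begin{definition}
A cardinal $\kappa$ is \emph{$V_\alpha$-indestructibly strong} if it is strong in every set forcing extension with the same $V_\alpha$.
\end{definition}

The embeddings we construct may have ill-founded targets. This does no harm.

\begin{lemma}\label{extender}
Let $W'$ be a forcing extension of $W$ with the same $V_{\kappa+1}$, and let $\lambda>\kappa$ have uncountable cofinality in $W'$. Suppose $W'$ can define a model $N$ and an elementary $i:W\to N$ such that $V_\lambda^{W'}$ is a transitive part of $N$, $i$ is the identity on $\kappa$, and $i(\kappa)$ exceeds every ordinal below $\lambda$. Then $\kappa$ is $\lambda'$-strong in $W'$ for all $\lambda'<\lambda$.
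\end{lemma}

\begin{proof}
Work in $W'$. The set $\{X\subseteq\kappa:\kappa\in i(X)\}$ is a measure, so $\kappa$ is inaccessible and $i$ is the identity on $V_\kappa$. For $a\in V_\lambda$ let $E_a=\{X\subseteq V_\kappa:a\in i(X)\}$. These $\kappa$-complete ultrafilters form an extender $E$. Since $V_\lambda$ is closed under countable sequences, $\Ult(W',E)$ is a countably directed limit of well-founded models, and so is well-founded. Its part below $j_E(\kappa)$ embeds into $N$ by $[a,F]\mapsto i(F)(a)$, and the range includes $V_\lambda$. Thus $V_\lambda\subseteq\Ult(W',E)$ and $j_E(\kappa)\ge\lambda$.
\end{proof}

\subsection{Limitations}

The first part of the next result says that $V_{\kappa+1}$ cannot be lowered in Theorem \ref{mainB}. The second shows what any preparation has to accomplish.

\begin{result}\label{limits}
\begin{enumerate}
\item No $\kappa$ is $V_\kappa$-indestructibly strong.
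\item If $\alpha>\kappa$ and $\kappa$ is $V_\alpha$-indestructibly strong, then every $\Sigma_2$ sentence that can be forced without changing $V_\alpha$ is true.
\end{enumerate}
\end{result}

\begin{proof}
Adding a non-reflecting stationary subset of $\kappa$ preserves $V_\kappa$ and destroys weak compactness. For (2), $\kappa$ is strong in the extension, so the sentence reflects to $V_\kappa$, which has not changed.
\end{proof}

\section{A Woodin Cardinal from the Core Model}\label{core}

We prove Theorem \ref{mainC} first. We define sets $S(\alpha,\beta)\subseteq\alpha^+$, for $\beta<\alpha$, whose stationarity can be destroyed by $\le\alpha$-distributive forcing. Indestructibility and reflection will make many of these sets nonstationary, and a covering argument will show that this is impossible.

Throughout the section there is no inner model with a Woodin cardinal, $\Omega$ is measurable, and $K$ is the core model of height $\Omega$ \cite{Steel}, with Mitchell--Steel indexing \cite{MS}. We also fix $\gamma<\Omega$.

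\subsection{Facts about \textit{K}}

A premouse $P$ has \emph{degree $m$ at $\alpha$} if $\rho_{m+1}(P)\le\alpha<\rho_m(P)$. In that case write $p(P,\alpha)=p_{m+1}(P)\setminus\alpha$ and
\[
H^P_\beta=\Hull^P_{m+1}(\beta\cup p(P,\alpha))\qquad(\beta\le\alpha).
\]
Parameters of lower degree are treated as constants, and type III premice are squashed. We call $P$ \emph{$\alpha$-sound} if it is $m$-sound, $p(P,\alpha)$ is solid, and $H^P_\alpha=P$. Recall that an $m$-embedding is $r\Sigma_{m+1}$-elementary and cofinal in $\rho_m$. Recall also that if $E$ is on the sequence of $P$, then $\lh(E)$ has the same cofinality as the successor of $\cp(E)$ in $P|\lh(E)$.

\begin{lemma}\label{Kfacts}
\begin{enumerate}
\item If $\omega_2\le\nu<\Omega$, then $\cof(\nu^{+K})\ge|\nu|$ \cite{MSch}.
\item If $\alpha<\Omega$ is weakly compact, then $\alpha^{+K}=\alpha^+$ \cite{SS}.
\item If $\alpha\ge\omega_2$ is a cardinal of $K$, then every iterable $\alpha$-sound premouse extending $K|\alpha$ is an initial segment of $K$ \cite[Lemma 3.5]{GSS}.
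\end{enumerate}
\end{lemma}

The next lemma is the standard lift-up construction \cite[Lemmas 2.5.1, 2.5.2]{MSS}.

\begin{lemma}\label{liftup}
Let $P$ be $\bar\alpha$-sound, of degree $m$ at $\bar\alpha$. Let $\pi$ be an embedding that acts on the subsets of $\bar\alpha$ in $P$, with $\pi(\bar\alpha)=\alpha$. Suppose the degree $m$ ultrapower $R$ of $P$ by the extender of length $\alpha$ derived from $\pi$ is well-founded.

Then $R$ is a premouse, unless $m=0$, $P$ is active of type I or II with critical point $\mu<\bar\alpha$, and $\pi$ is discontinuous at $\mu^{+P}$. In either case $\alpha^{+R}=\sup\pi[\bar\alpha^{+P}]$. When $R$ is a premouse it is $\alpha$-sound, and the ultrapower map is an $m$-embedding that agrees with $\pi$ below $\bar\alpha^{+P}$ and sends $p(P,\bar\alpha)$ to $p(R,\alpha)$.
\end{lemma}

We also need the main construction in the proof of weak covering \cite[\S3]{MSS}. The parts we quote apply to any countably closed hull. Fix an inaccessible $\Omega_0<\Omega$ and a weasel $W$ witnessing the soundness of $K|\Omega_0$. Let $X\prec V_{\Omega+1}$, with a measure on $\Omega$ as a predicate, be countably closed and of size less than $\Omega_0$, with $W,\Omega_0\in X$. Let $\pi:N\to V_{\Omega+1}$ invert the collapse of $X$. Bars denote preimages under $\pi$.

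\begin{lemma}[Mitchell--Schimmerling--Steel]\label{covering}
In the comparison of $\bar W$ with $W$, no extender of length below $\bar\Omega_0$ is used on the $\bar W$ side. Let $\mathcal T$ be the tree on $W$, with models $M_\zeta$ and extenders $E_\zeta$. For an infinite $\bar W$-cardinal $\sigma<\bar\Omega_0$, define the following.
\begin{itemize}
\item $\eta(\sigma)$ is the least $\eta$ with $\nu(E_\eta)>\sigma$, or the index of the last model if there is none.
\item $P_\sigma$ is the longest initial segment of $M_{\eta(\sigma)}$ with the same subsets of $\sigma$ as $\bar W$.
\item $R_\sigma$ is the lift-up of $P_\sigma$ by $\pi$ at $\sigma$.
\item $S_\sigma=R_\sigma$ if this is a premouse. Otherwise $S_\sigma$ is the ultrapower of $S_\mu$ by the top extender of $R_\sigma$, where $\mu<\sigma$ is the critical point of the top extender of $P_\sigma$.
\end{itemize}
Then $S_\sigma$ is an iterable premouse, and it agrees with $R_\sigma$ up to their common successor of $\pi(\sigma)$. If $P_\sigma$ is not a weasel it is $\sigma$-sound, and if $S_\sigma$ is not a weasel it is $\pi(\sigma)$-sound.

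If $S_\sigma\ne R_\sigma$ and $S_\mu$ has degree $m$ at $\pi(\mu)$, then $S_\sigma$ has degree $m$ at $\pi(\sigma)$. The ultrapower map is then an $m$-embedding with critical point $\pi(\mu)$ that sends $p(S_\mu,\pi(\mu))$ into $p(S_\sigma,\pi(\sigma))$.
\end{lemma}

\subsection{Shooting clubs}

\begin{definition}
Let $P$ have degree $m$ at $\alpha$. We call $P$ \emph{$\beta$-cofinal at $\alpha$} if $H^P_\beta\cap\rho_m(P)$ is cofinal in $\rho_m(P)$.

Let $\alpha<\Omega$ be weakly compact and $\beta<\alpha$. Then $S(\alpha,\beta)$ is the set of ordinals of cofinality at least $\gamma$ that have the form $\alpha^{+P}$, for some initial segment $P$ of $K$ that is $\beta$-cofinal at $\alpha$. Finally,
\[
X_\beta=\{\alpha\in(\beta,\Omega):\alpha\text{ is weakly compact and }S(\alpha,\beta)\text{ is nonstationary in }\alpha^+\}.
\]
\end{definition}

Here $\alpha^{+P}$ is the height of $P$ if $\alpha$ is its largest cardinal. A level of $K$ projecting to $\alpha$ is determined by its value of $\alpha^+$. The sets $S(\alpha,\beta)$ increase with $\beta$.

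\begin{lemma}\label{nonreflect}
Let $\beta<\alpha<\Omega$ with $\alpha$ weakly compact. For all $\eta<\alpha^+$ of cofinality $\alpha$ outside a nonstationary set, $S(\alpha,\beta)$ omits $\eta$ and is disjoint from a club in $\eta$.
\end{lemma}

\begin{proof}
Take $\eta>\alpha$ of cofinality $\alpha$ such that the passive level of $K$ of height $\eta$ is elementary in $K|\alpha^+$. No extender is indexed at $\eta$, since its critical point would be below $\alpha$ and this would give $\cof(\eta)<\alpha$. Let $Q$ be the level of $K$ that projects to $\alpha$ and has $\alpha^{+Q}=\eta$, and let $m$ be its degree at $\alpha$.

For club many $\sigma<\alpha$, the hull $H^Q_\sigma$ meets $\alpha$ in $\sigma$ and contains $\alpha$ and the solidity witnesses. If $Q$ is active with critical point $\mu<\alpha$, require also $\sigma>\mu^+$. For such $\sigma$ let $h:P\to Q$ invert the collapse of $H^Q_\sigma$. Then $P$ is $\sigma$-sound and $h(\sigma)=\alpha$.

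Let $R$ be the lift-up of $P$ by $h$, and factor $h=k\circ\tilde h$ through $R$. By Lemma \ref{liftup}, $R$ is an $\alpha$-sound premouse. The map $k$ is a weak $m$-embedding and is the identity on $\alpha$, so $R$ is iterable and extends $K|\alpha$. Hence $R$ is the level of $K$ projecting to $\alpha$ whose $\alpha^+$ is
\[
\xi_\sigma=\sup(H^Q_\sigma\cap\eta)<\eta.
\]

The hull $H^Q_\sigma$ is bounded in $\rho_m(Q)$. Otherwise $k$ would be cofinal in $\rho_m(Q)$, hence $r\Sigma_{m+1}$-elementary, hence onto by the soundness of $Q$. This would give $\xi_\sigma=\eta$. In particular $\eta\notin S(\alpha,\beta)$.

For all large $\sigma$, some member of $H^Q_\sigma\cap\rho_m(Q)$ bounds $H^Q_\beta\cap\rho_m(Q)$. Since $H^R_\beta=\tilde h[h^{-1}[H^Q_\beta]]$, the premouse $R$ is then not $\beta$-cofinal, and $\xi_\sigma\notin S(\alpha,\beta)$. The map $\sigma\mapsto\xi_\sigma$ is continuous and cofinal in $\eta$.
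\end{proof}

The following is a case of the theorem of Abraham and Shelah on fat sets \cite{AbSh}.

\begin{lemma}\label{shoot}
Let $\alpha$ be inaccessible, and let $S\subseteq\alpha^+$ be a set of limit ordinals of cofinality at least $\gamma$ that satisfies the conclusion of Lemma \ref{nonreflect}. The poset of closed bounded subsets of $\alpha^+\setminus S$, ordered by end-extension, is $<\gamma$-closed and $\le\alpha$-distributive.
\end{lemma}

\begin{proof}
Closure is immediate. Fix a condition $q_0$ and dense open sets $D_i$ for $i<\alpha$. Take an elementary submodel $Y$ of size $\alpha$ that contains all of these data and $S$ and is closed under $<\alpha$-sequences. Then $\eta=Y\cap\alpha^+$ has cofinality $\alpha$, so there is a club $c\subseteq\eta$ with $c\cup\{\eta\}$ disjoint from $S$.

Choose $q_{i+1}\in D_i\cap Y$ extending $q_i$, with a point of $c$ between their maxima. At a limit stage $i\le\alpha$ the supremum of the maxima lies in $c\cup\{\eta\}$, so closing off the union gives a condition. For $i<\alpha$ this condition is in $Y$. The condition $q_\alpha$ lies in every $D_i$.
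\end{proof}

\subsection{The covering argument}

\begin{theorem}\label{obstruction}
If $\delta\in(\gamma,\Omega)$ is weakly compact, then $X_\beta\cap\delta$ is nonstationary for some $\beta<\delta$.
\end{theorem}

\begin{proof}
Suppose not. Since $\delta$ is not Woodin in $K$, there are $A\subseteq\delta$ and $f:\delta\to\delta$ in $K$ such that, in $K$, no $\nu<\delta$ is $f(\nu)$-strong for $A$. By stationary reflection, fix an inaccessible $\tau\in(\gamma,\delta)$ in which the weakly compact cardinals are stationary. Choose weakly compact cardinals $\tau<\alpha_0<\alpha_1<\cdots<\delta$, each closed under $f$, with $\alpha_{n+1}\in X_{\alpha_n}$. Let $C_{n+1}\subseteq\alpha_{n+1}^+$ be a club disjoint from $S(\alpha_{n+1},\alpha_n)$.

Take $\Omega_0>\delta$, $W$ and $X$ as for Lemma \ref{covering}, with $\gamma$ and all the objects just chosen in $X$. Using a continuous chain of length $\tau$, we can arrange that $\bar\tau=X\cap\tau$ is weakly compact, that $|X|=\bar\tau$, and that $X$ is closed under $<\bar\tau$-sequences. We only consider extenders of $\mathcal T$ of length below $\bar\Omega_0$.

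\medskip\noindent\textbf{Claim 1.} \emph{For $\sigma\ge\bar\tau$, neither $P_\sigma$ nor $S_\sigma$ is a weasel.}

\smallskip
Let $E$ be used in $\mathcal T$. As $\bar W$ does not move, $\lh(E)$ is a successor cardinal of $\bar W$ above $\bar\tau$. By Lemma \ref{Kfacts}(1) in $N$ and the closure of $N$, its true cofinality is at least $\bar\tau$. Hence $\cp(E)\ge\bar\tau$.

Moreover $\lh(E_0)<\bar\tau^+=\bar\tau^{+W}$, so any extender applied to $M_0$ causes a drop. Thus $M_{\eta(\sigma)}$ is not a weasel if $\eta(\sigma)>0$. If $\eta(\sigma)=0$, then $P_\sigma$ is a proper segment of $W$, because $W$ collapses $\sigma^{+\bar W}$ to $\bar\tau$. Finally, $\pi$ can be discontinuous at $\mu^{+\bar W}$ only if $\mu\ge\bar\tau$. The statement about $S_\sigma$ follows by induction, which proves Claim 1.

\medskip
Write $\eta_n$, $P_n$, $R_n$, $S_n$ for the objects attached to $\sigma=\bar\alpha_n$.

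\medskip\noindent\textbf{Claim 2.} \emph{There is $k$ such that for all $n\ge k$, $P_n$ is $\bar\alpha_k$-cofinal at $\bar\alpha_n$. Moreover, if $P_n$ is active with critical point below $\bar\alpha_n$, then that critical point is below $\bar\alpha_k$.}

\smallskip
Suppose first that $\eta_n$ is eventually constant. From then on the $P_n$ form a non-increasing sequence of initial segments of one model, so they are eventually constant. The same is then true of their degrees at $\bar\alpha_n$ and of the finite sets $p(P_n,\bar\alpha_n)$. Any large $k$ works, since $P_k$ is $\bar\alpha_k$-sound.

Now suppose $\theta=\sup_n\eta_n$ is not attained. Let $b=[0,\theta)_{\mathcal T}$ and $\bar\alpha=\sup_n\bar\alpha_n$. The extenders used before $\theta$ have lengths cofinal in $\bar\alpha$. The model $M_\theta$ agrees with $\bar W$ below $\bar\alpha^{+\bar W}$, so it contains $\bar A\cap\bar\alpha$. Fix $\zeta_0\in b$, beyond all drops in model or degree on $b$, with $\bar A\cap\bar\alpha$ in the range of $i_{\zeta_0,\theta}$. (For type III premice, extend the branch maps to the unsquashed structures as usual.)

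Let $E$ be used on $b$ after $\zeta_0$, with critical point $\nu$. Later maps on $b$ have critical point at least $\nu(E)$, so
\[
i_E(\bar A\cap\nu)\cap\nu(E)=\bar A\cap\nu(E).
\]
We claim that
\begin{equation}\label{nooverlap}
\text{there is no $n$ with }\nu<\bar\alpha_n\le\nu(E).
\end{equation}
Otherwise take a $\bar W$-inaccessible $\rho$ above $\nu$ and $\bar f(\nu)$ and below $\bar\alpha_n$. By the initial segment condition, $E\restriction\rho\in\bar W$. It is total there, since $\lh(E)$ is a $\bar W$-cardinal. By coherence and the displayed equation, it witnesses in $\bar W$ that $\nu$ is $\bar f(\nu)$-strong for $\bar A$. This contradicts the choice of $f$.

Fix a large $n$. Let $E$ be the first extender used on $b$ with $\nu(E)\ge\bar\alpha_n$, and say it is applied to $M_\zeta$. By \eqref{nooverlap}, $\bar\alpha_n\le\cp(E)<\nu(E_\zeta)$, so $\zeta\ge\eta_n$. The earlier extenders on $b$ have indices below $\eta_n$, so $\zeta\le\eta_n$. Thus $\eta_n\in b$ and $\cp(i_{\eta_n,\theta})\ge\bar\alpha_n$. There is no drop at this point, so $P_n=M_{\eta_n}$, and its degree at $\bar\alpha_n$ is the eventual degree $m$ of $b$.

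For large $k\le n$, the map $i_{\eta_k,\eta_n}:P_k\to P_n$ is therefore an $m$-embedding that is the identity on $\bar\alpha_k$ and preserves $p_{m+1}$. The size of $p_{m+1}(P_n)\cap\bar\alpha_n$ is non-decreasing in $n$, so we may assume it is constant from $k$ on. Then the map sends $p(P_k,\bar\alpha_k)$ to $p(P_n,\bar\alpha_n)$. As $P_k$ is $\bar\alpha_k$-sound, its range lies in $H^{P_n}_{\bar\alpha_k}$. So this hull is cofinal in $\rho_m(P_n)$.

Once the critical point of the top extender of some $P_n$ is below $\bar\alpha_n$, it is never moved again. Increasing $k$ once more proves Claim 2.

\medskip
Fix $n>k$ and let $\xi=\sup(X\cap\alpha_n^+)$. Then $\xi\in C_n$ and $\cof(\xi)=\bar\tau>\gamma$. By Lemmas \ref{Kfacts}--\ref{covering} and Claim 1, $S_n$ is an initial segment of $K$ with $\alpha_n^{+S_n}=\xi$. We check that it is $\alpha_k$-cofinal at $\alpha_n$.

If $S_n=R_n$, the lift-up map is cofinal in the relevant projectum and sends $H^{P_n}_{\bar\alpha_k}$ into $H^{S_n}_{\alpha_k}$, so Claim 2 applies. Otherwise $S_n$ is an ultrapower of $S_\mu$, where $\mu<\bar\alpha_k$ by Claim 2. Since $S_\mu$ is $\pi(\mu)$-sound, the range of the ultrapower map lies in $H^{S_n}_{\pi(\mu)}$, and this range is cofinal.

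In both cases $\xi\in S(\alpha_n,\alpha_k)\subseteq S(\alpha_n,\alpha_{n-1})$. This contradicts $\xi\in C_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainC}]
Suppose there is no inner model with a Woodin cardinal, and take $\Omega=\kappa$. Let $j_0:V\to M_0$ be a normal ultrapower. Fix $\beta<\kappa$, and let $S$ be $S(\kappa,\beta)$ as computed from $j_0(K)$ in $M_0$. Since $M_0$ contains $H_{\kappa^+}$, Lemma \ref{nonreflect} in $M_0$ gives the hypothesis of Lemma \ref{shoot} in $V$. Let $H$ be generic for that poset, and let $j:V[H]\to M$ be a $\kappa+2$-strong embedding with critical point $\kappa$. The forcing preserves $V_{\kappa+1}$, so it changes neither $K$ nor $X_\beta$.

We claim that $j(K)$ and $j_0(K)$ agree below $\kappa^+$. Let $Q$ be a level of $j_0(K)$ projecting to $\kappa$, and let $Q_\alpha$, for $\alpha<\kappa$, be the collapses of a continuous chain of small elementary submodels with union $Q$. For club many $\alpha$, $Q_\alpha$ is a level of $K$ by Lemma \ref{Kfacts}(3). So $Q=j(\langle Q_\alpha:\alpha<\kappa\rangle)(\kappa)$ is a level of $j(K)$. Such levels are cofinal in $\kappa^+$, which proves the claim.

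It follows that $S=S(\kappa,\beta)^M$. The generic club is coded in $V_{\kappa+2}^{V[H]}\subseteq M$, so $\kappa\in j(X_\beta)$. Hence $X_\beta$ is stationary in $\kappa$.

This holds for every $\beta<\kappa$. Reflecting by $j_0$, we find a weakly compact $\delta\in(\gamma,\kappa)$ in which $X_\beta$ is stationary for all $\beta<\delta$. This contradicts Theorem \ref{obstruction}.
\end{proof}

It matters that the clubs are in $\alpha_n^+$. Statement \eqref{nooverlap} allows the branch to use a long extender with critical point exactly $\bar\alpha_n$. Such an extender passes over $\bar\alpha_n^{++}$. The collapsing structures at that cardinal can then be proper segments of $M_{\eta_n}$, unrelated for different $n$. So the argument says nothing about forcing that leaves $V_{\kappa+2}$ unchanged.

\section{The Forcing Arguments}\label{forcing}

We now prove Theorems \ref{mainA} and \ref{mainB} with a single preparation. It is not an iteration and it uses no Laver function. The plan is as follows.
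\begin{enumerate}
\item[i.] Begin with the lottery sum of all small forcings. Thin out the conditions repeatedly, each time demanding that they be large for one more generic ultrafilter, until nothing changes. The last stage plays the part of a repeat point.
\item[ii.] Show that the result has a Prikry property.
\item[iii.] Use the Prikry property to lift a strong embedding so that its target contains a prescribed generic. This needs one inequality, which holds because the thinning has stopped.
\end{enumerate}
Fix a strong cardinal $\kappa$. All Boolean algebras have $0\ne1$. A homomorphism is \emph{$\kappa$-complete} if it preserves meets of fewer than $\kappa$ elements.

\subsection{The preparation}

\begin{definition}
A \emph{position} is a pair $x=(\bC_x,r^x)$ in which $\bC_x$ is a complete Boolean algebra and $r^x$ is a function on a set of complete Boolean algebras, such that each $r^x_\bD:\bD\to\bC_x$ preserves arbitrary joins and binary meets. For $\bD$ outside the domain, $r^x_\bD$ is constantly $0$. Let
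\[
\bF=\prod\{\bC_x:x\in V_\kappa\text{ is a position}\}.
\]
For a complete Boolean algebra $\bD\in V_\kappa$ and $d\in\bD$, the \emph{cone} $N_{\bD,d}\in\bF$ is given by $N_{\bD,d}(x)=r^x_\bD(d)$.
\end{definition}

So a position is a forcing together with a record of some generics that it adds. The cone $N_{\bD,d}$ asserts that a generic for $\bD$ containing $d$ has been recorded. Note that $\bF$ is a complete Boolean algebra and $\bF\subseteq V_{\kappa+1}$.

\begin{definition}
A \emph{topology} is a set $\cO\subseteq\bF$ that contains $0$, $1$ and all cones, and is closed under arbitrary joins and under meets of fewer than $\kappa$ elements. Let $\bA(\cO)$ be the Boolean completion of the poset $\cO\setminus\{0\}$. Let $[Z]$ be the image of $Z\in\cO$ in $\bA(\cO)$, with $[0]=0$.

A \emph{guide} for $\cO$ is a $\kappa$-complete homomorphism $h:\bF\to\bA(\cO)$ such that $h(N)\ge[N]$ for every cone $N$. Put
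\[
\cO^h=\{Z\in\cO:h(Z)\ge[Z]\}.
\]
\end{definition}

Two members of $\cO$ are compatible exactly when their meet is nonzero. Also, a nonzero element below $\bigvee_iZ_i$ meets some $Z_i$. It follows that $Z\mapsto[Z]$ preserves binary meets and arbitrary joins. Hence $\cO^h$ is again a topology.

\begin{definition}[The Preparation]\label{prep}
Let $\cO_0=\bF$. If $\cO_\xi$ has a guide $h_\xi$ with $\cO_\xi^{h_\xi}\ne\cO_\xi$, choose one and let $\cO_{\xi+1}=\cO_\xi^{h_\xi}$. Take intersections at limits. The sequence is strictly decreasing, so it ends at some $\cO=\cO_\ell$. The preparation is $\bA=\bA(\cO)$.
\end{definition}

The results below hold however the guides are chosen. We write $[Z]_\xi$ for the image of $Z$ in $\bA(\cO_\xi)$, and reserve $[Z]$ for $\xi=\ell$. Because the construction has ended,
\begin{equation}\label{stop}
h(Z)\ge[Z]\quad\text{for every guide $h$ for $\cO$ and every $Z\in\cO$.}
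\end{equation}
For $b\in\bA$ define
\[
t(b)=\bigvee\{Z\in\cO:[Z]\le b\}.
\]
Then $t(b)\in\cO$, $[t(b)]=b$, and $t([Z])\ge Z$ for $Z\in\cO$.

\begin{lemma}[Prikry property]\label{prikry}
The map $t:\bA\to\bF$ is a $\kappa$-complete homomorphism.
\end{lemma}

\begin{proof}
Given fewer than $\kappa$ elements $b_i$, the meet $Z=\bigwedge_it(b_i)$ is in $\cO$ and $[Z]\le\bigwedge_ib_i$. So $Z\le t(\bigwedge_ib_i)$, and the reverse inequality is clear. Also $t(0)=0$. It remains to show that $t(b)\vee t(\neg b)=1$.

\medskip\noindent\textbf{Claim.} \emph{Let $b\in\bA$, $T=t(b)$ and $\xi<\ell$. If $L\in\cO_\xi$ and $[L]_\xi\le h_\xi(T)$, then $L\le T$.}

\smallskip
Let $Z=L\vee T\in\cO_\xi$. Since $T\in\cO_{\xi+1}$,
\[
[Z]_\xi=[L]_\xi\vee[T]_\xi\le h_\xi(T)\le h_\xi(Z),
\]
so $Z\in\cO_{\xi+1}$. If $Y\in\cO_{\xi+1}$ and $0\ne Y\le Z$, then
\[
h_\xi(Y\wedge T)\ge[Y]_\xi\wedge[Z]_\xi\ne0,
\]
so $Y$ meets $T$. Consequently $[Z]_\eta=[T]_\eta$ whenever $\xi<\eta\le\ell$ and $Z\in\cO_\eta$. If in addition $\eta<\ell$, then $h_\eta(Z)\ge h_\eta(T)\ge[T]_\eta=[Z]_\eta$, and so $Z\in\cO_{\eta+1}$. By induction $Z\in\cO$ and $[Z]=[T]=b$. Thus $Z\le T$, which proves the claim.

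\medskip
Let $Y=\neg(t(b)\vee t(\neg b))$. We show by induction that $Y\in\cO_\xi$ for all $\xi\le\ell$. Only the successor step needs an argument. Suppose $Y\in\cO_\xi$ but $[Y]_\xi\not\le h_\xi(Y)$. Then some nonzero $L\le Y$ in $\cO_\xi$ has $[L]_\xi$ below $h_\xi(t(b))$ or below $h_\xi(t(\neg b))$. By the claim, $L$ is below $t(b)$ or below $t(\neg b)$, which contradicts $L\le Y$.

So $Y\in\cO$. Now $[Y]$ is disjoint from both $b$ and $\neg b$, and therefore $Y=0$.
\end{proof}

\subsection{Lifting embeddings}\label{lifting}

Let $\dot\bB$ be an $\bA$-name for a complete Boolean algebra. Let $\bC$ be the completion of $\bA*\dot\bB$, with $\bA$ as a complete subalgebra. Passing to an isomorphic copy if necessary, assume $\bC\notin V_\kappa$. Define a position $y=(\bC,r)$ by
\[
r_\bD(d)=[N_{\bD,d}]\quad(\bD\in V_\kappa),\qquad r_\bC(c)=c.
\]
Let $\lambda=\beth_\lambda$ be above the rank of $y$, with cofinality above $|\bC|+\kappa$. Let $j:V\to M$ be a $\lambda$-strong extender embedding with critical point $\kappa$. Then $y$ is one of the coordinates of $j(\bF)$, so we may define
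\[
e:\bF\to\bC,\qquad e(F)=j(F)(y).
\]
This is a $\kappa$-complete homomorphism, and $e(N)=[N]$ for every cone $N$. We keep this notation for the rest of the section. The inequality needed for lifting is
\begin{equation}\label{master}
e(Z)\ge[Z]\quad\text{for all }Z\in\cO.
\end{equation}

\begin{lemma}\label{lift}
Assume \eqref{master}. Let $g\subseteq\bC$ be generic over $V$ and let $G=g\cap\bA$. Then $V[g]$ can define an elementary $i:V[G]\to M^*$ such that $V_\lambda^{V[g]}$ is a transitive part of $M^*$, $i$ is the identity on $\kappa$, and $i(\kappa)$ exceeds every ordinal below $\lambda$.
\end{lemma}

\begin{proof}
Let
\[
U=\{b\in j(\bA):j(t)(b)(y)\in g\}.
\]
By Lemma \ref{prikry} in $M$, this is an ultrafilter closed under meets of sequences in $M$ of length less than $j(\kappa)$. Let $M^*$ be the quotient by $U$ of the Boolean-valued model $M^{j(\bA)}$, and write $\tau_U$ for the class of a name $\tau$. By fullness, a formula holds in $M^*$ exactly when its Boolean value is in $U$.

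If $a\in G$, then by \eqref{master},
\[
j(t)(j(a))(y)=e(t(a))\ge[t(a)]=a,
\]
so $j(a)\in U$. Hence $i(\tau^G)=j(\tau)_U$ is well defined and elementary.

If $u\in V^M_{j(\kappa)}$, the completeness of $U$ shows that the members of $\check u_U$ are exactly the $\check v_U$ with $v\in u$. So we may regard $V^M_{j(\kappa)}$ as a transitive part of $M^*$. It follows that $i$ is the identity on $\kappa$ and that $i(\kappa)$ exceeds every ordinal below $j(\kappa)$.

In $M$, let $\dot g$ be the $j(\bA)$-name for a subset of $\bC$ such that ``$\check c\in\dot g$'' has value $[N_{\bC,c}]$. For $c\in g$ we have
\[
j(t)([N_{\bC,c}])(y)\ge N_{\bC,c}(y)=c,
\]
so $[N_{\bC,c}]\in U$. The cones $N_{\bC,c}$ and $N_{\bC,\neg c}$ are disjoint, and therefore $\dot g_U=g$.

By the choice of $\lambda$, each member of $V_\lambda^{V[g]}$ is $\tau^g$ for some $\bC$-name $\tau\in V_\lambda$. The model $M^*$ contains $\tau$ and $g$ in its well-founded part, so it computes $\tau^g$ correctly.
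\end{proof}

\subsection{From a strong cardinal}

\begin{lemma}\label{small}
If $\dot\bB$ is forced to leave $V_{\kappa+2}$ unchanged, then \eqref{master} holds.
\end{lemma}

\begin{proof}
Let $G\subseteq\bA$ be generic. Call an ultrafilter on $\bF$ \emph{suitable} if it is closed under meets of sequences in $V$ of length less than $\kappa$, and contains every cone $N$ with $[N]\in G$. If $g\subseteq\bC$ is a generic extending $G$, then $e^{-1}[g]$ is suitable. It is a subset of $V_{\kappa+1}$, so it belongs to $V[G]$. Thus $\bA$ forces that there is a suitable ultrafilter.

Suppose $[Z]\wedge\neg e(Z)\ne0$ for some $Z\in\cO$. Taking $g$ to contain this element, we see that some nonzero $a\le[Z]$ in $\bA$ forces that there is a suitable ultrafilter omitting $Z$. Let $\dot D$ be an $\bA$-name for a suitable ultrafilter such that $a$ forces $Z\notin\dot D$. Let $h(F)$ be the Boolean value of ``$\check F\in\dot D$''. Then $h$ is a guide for $\cO$ and $h(Z)\wedge a=0$, contrary to \eqref{stop}.
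\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
Let $G\subseteq\bA$ be generic. Any set forcing extension of $V[G]$ with the same $V_{\kappa+2}$ has the form $V[g]$ for a name $\dot\bB$ as in Lemma \ref{small}. To obtain such a name, restrict the forcing to a condition that preserves $V_{\kappa+2}$, and mix its name with the trivial algebra. Now Lemmas \ref{small}, \ref{lift} and \ref{extender} apply for arbitrarily large $\lambda$. So $\kappa$ is strong in $V[g]$.
\end{proof}

\subsection{From a strong Woodin cardinal}

If $\dot\bB$ adds subsets of $2^\kappa$, then $e^{-1}[g]$ need not lie in $V[G]$, and we have to find a guide in another way. We reflect $y$ to a position lying within the strength of an extender whose critical point $\mu$ is much smaller. From the point of view of $\mu$, only $2^\mu$ decisions are needed, and the reflected forcing can make them all.

\begin{lemma}\label{woodin}
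If $\kappa$ is Woodin and $\dot\bB$ is forced to add no bounded subsets of $\kappa$, then \eqref{master} holds.
\end{lemma}

\begin{proof}
Suppose $d=[Z]\wedge\neg e(Z)\ne0$ for some $Z\in\cO$. Let $a$ be the least element of $\bA$ above $d$, so that $0\ne a\le[Z]$. Put $Y=t(a)$. Our aim is a guide $h$ with $h(\neg Z)\ge a$, which will contradict \eqref{stop}.

Let $x,z\in V_\kappa$ be positions and $\theta<\kappa$. Say that $z$ is \emph{$\theta$-good for $x$} if for every $\mathcal A\subseteq\bC_z$ of size at most $\theta$ that is closed under complements, there is $k:\mathcal A\to\bC_x$ such that:
\begin{enumerate}
\item[(a)] $k(\neg c)=\neg k(c)$ for $c\in\mathcal A$;
\item[(b)] if $\mathcal S\subseteq\mathcal A$ and $\bigwedge\mathcal S=0$, then $\bigwedge k[\mathcal S]=0$;
\item[(c)] $k(N(z))\ge N(x)$ for every cone $N$ with $N(z)\in\mathcal A$;
\item[(d)] $k(\neg Z(z))\ge Y(x)$ if $Z(z)\in\mathcal A$.
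\end{enumerate}

\noindent\textbf{Claim 1.} \emph{For all such $x$ and $\theta$, some $z\in V_\kappa$ is $\theta$-good for $x$.}

\smallskip
By elementarity it is enough to show in $M$ that $y$ is $\theta$-good for $x$, with $j(Z)$ and $j(Y)$ in place of $Z$ and $Y$. Note that $j(Y)(x)=Y(x)$.

Let $\mathcal A\subseteq\bC$ be given, and view its members as names for elements of $\dot\bB$. As $\dot\bB$ adds no subsets of $\theta$, there is an $\bA$-name $\dot q$ for a nonzero element of $\dot\bB$ that lies below $c$ or below $\neg c$ for each $c\in\mathcal A$. We can arrange that $a$ forces $\dot q\le d$. Let $k_0(c)\in\bA$ be the Boolean value of ``$\dot q\le c$''. Then $k_0$ satisfies (a) and (b), it is the identity on $\mathcal A\cap\bA$, and $k_0(\neg e(Z))\ge a$ if $e(Z)\in\mathcal A$.

Define $k(c)=t(k_0(c))(x)$. This function is in $V_\lambda\subseteq M$. It satisfies (a) and (b) by Lemma \ref{prikry}, and (d) because $Y=t(a)$. For (c), consider a cone of $M$. If its algebra is not in $V_\kappa$, its value at $x$ is $0$. Otherwise it is $j(N)$ for a cone $N$ of $V$. Its values at $y$ and $x$ are then $[N]$ and $N(x)$, and $t([N])(x)\ge N(x)$. This proves Claim 1.

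\medskip\noindent\textbf{Claim 2.} \emph{For each position $x\in V_\kappa$ there is a $\kappa$-complete homomorphism $s_x:\bF\to\bC_x$ with $s_x(\neg Z)\ge Y(x)$ and $s_x(N)\ge N(x)$ for all cones $N$.}

\smallskip
For $\alpha<\kappa$ choose $z_\alpha\in V_\kappa$ that is $2^{|\alpha|}$-good for $x$, and let $f(\alpha)=\max(\alpha,\rank z_\alpha)+\omega$. Since $\kappa$ is Woodin, there are unboundedly many $\mu<\kappa$ above the rank of $x$ that are closed under $f$ and carry an embedding $i:V\to M'$ with $\cp(i)=\mu$ and $V_{i(f)(\mu)}\subseteq M'$. Fix such $\mu$ and $i$, and put
\[
z=i(\langle z_\alpha:\alpha<\kappa\rangle)(\mu),\qquad\mathcal A=\{i(F)(z):F\in\bF\}.
\]
The rank of $z$ is below $i(\mu)$, so $i(F)(z)$ depends only on $F\restriction V_\mu$. Hence there is a surjection from $\mathcal P(\mu)$ onto $\mathcal A$. This surjection and all subsets of $\mathcal A$ lie in $V_{i(f)(\mu)}\subseteq M'$. In $M'$ the position $z$ is $2^\mu$-good for $x$, relative to $i(Z)$ and $i(Y)$. Let $k$ witness this for $\mathcal A$, and set
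\[
s_{x,\mu}(F)=k(i(F)(z)).
\]

The map $s_{x,\mu}$ preserves complements, and it sends any family of size less than $\mu$ with meet $0$ to a family with meet $0$. Such a map is a $\mu$-complete homomorphism: for $F=\bigwedge_\xi F_\xi$, apply the second property to each pair $\{F,\neg F_\xi\}$ and to the family consisting of $\neg F$ and all the $F_\xi$. Since $i$ fixes $x$ and the elements of $\bC_x$, (c) and (d) give $s_{x,\mu}(N)\ge N(x)$ and $s_{x,\mu}(\neg Z)\ge Y(x)$.

Take a nonprincipal $\kappa$-complete ultrafilter on the set of these $\mu$. As $|\bC_x|<\kappa$, for each $F$ the value $s_{x,\mu}(F)$ is the same for almost all $\mu$. Let $s_x(F)$ be that value. This proves Claim 2.

\medskip
Define $s:\bF\to\bF$ by $s(F)(x)=s_x(F)$. It is a $\kappa$-complete homomorphism with $s(\neg Z)\ge Y$ and $s(N)\ge N$ for all cones $N$. Let $e_0:\bF\to\bA$ be the map of Section \ref{lifting} for the trivial $\dot\bB$. It satisfies \eqref{master} by Lemma \ref{small}. So $h=e_0\circ s$ is a guide for $\cO$, and
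\[
h(\neg Z)\ge e_0(Y)\ge[Y]=a.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
Let $G\subseteq\bA$ be generic. As before, a set forcing extension of $V[G]$ with the same $V_{\kappa+1}$ has the form $V[g]$, where $\dot\bB$ is forced to leave $V_{\kappa+1}$ unchanged. Lemmas \ref{woodin}, \ref{lift} and \ref{extender} apply for arbitrarily large $\lambda$, so $\kappa$ is strong in $V[g]$.
\end{proof}

\section{Side Results and Questions}

A little more reflection gives many indestructible cardinals at once. Following \cite{AS}, call $\kappa$ \emph{$1$-hyperstrong} if for every $\lambda$ there is a $\lambda$-strong $j:V\to M$ with critical point $\kappa$ such that $\kappa$ is strong in $M$.

\begin{corollary}
Let $\kappa$ be Woodin and $1$-hyperstrong, and let $G\subseteq\bA$ be generic. Then $V_\kappa^{V[G]}$ is a model of ZFC with a proper class of cardinals $\alpha$ that are $V_{\alpha+1}$-indestructibly strong.
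\end{corollary}

\begin{proof}
Apply Lemma \ref{lift} with $\dot\bB$ trivial and with $\kappa$ strong in $M$. The construction in Definition \ref{prep} lies in $V_\lambda$, so it is also a completed construction in $M$, where $\kappa$ is Woodin. Hence $M$ satisfies that $\bA$ makes $\kappa$ $V_{\kappa+1}$-indestructibly strong. So does the ground model $\check M$ of $M^*$.

In $M^*$, the filter $G$ is generic over $\check M$, and the universe is a set forcing extension of $\check M[G]$ by the intermediate model theorem. Both models have the same $V_{\kappa+1}$ as $V[G]$. So $\kappa$ is $V_{\kappa+1}$-indestructibly strong in $M^*$. By the elementarity of $i$, unboundedly many $\alpha<\kappa$ are $V_{\alpha+1}$-indestructibly strong in $V[G]$. They remain so in $V_\kappa^{V[G]}$, since $\kappa$ is inaccessible.
\end{proof}

The lower bound also reaches cardinals that are consistent with $V=L$. Johnstone \cite{Johnstone} made any strongly unfoldable cardinal indestructible by $<\kappa$-closed, $\kappa$-proper forcing. Distributive forcing behaves very differently.

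\begin{corollary}
Suppose $\kappa$ lies below a measurable cardinal and is strongly unfoldable in every $\le\kappa$-distributive forcing extension. Then there is an inner model with a Woodin cardinal.
\end{corollary}

\begin{proof}
Suppose not, and build $K$ up to a measurable $\Omega>\kappa$, with $\gamma=\omega$. Fix $\beta<\kappa$. By Lemmas \ref{nonreflect} and \ref{shoot} and the generic absoluteness of $K$, a $\le\kappa$-distributive forcing puts $\kappa$ into $X_\beta$. By the local definability of $K$ \cite{Steel}, membership in $X_\beta$ is verified in $V_\theta$ for any larger inaccessible $\theta<\Omega$. Strong unfoldability reflects this to stationarily many $\alpha<\kappa$. So every $X_\beta$ is stationary in $\kappa$, contrary to Theorem \ref{obstruction}.
\end{proof}

\begin{questions}
\begin{enumerate}
\item Is a $V_{\kappa+1}$-indestructibly strong cardinal equiconsistent with a cardinal that is both strong and Woodin?
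\item Is the statement in Theorem \ref{holland} consistent with a proper class of strong cardinals when strategic closure is omitted? By Theorem \ref{mainC}, it would require a Woodin cardinal.
\item Is indestructibility of strength by all $\le\kappa$-distributive forcing weaker in consistency strength than $V_{\kappa+1}$-indestructibility?
\end{enumerate}
\end{questions}

\end{document}
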